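\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\ee}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A scalar proof of exact recovery with structured sparsity\\ and structured acquisition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many imaging devices collect their measurements in blocks. Boyer, Bigot and Weiss showed that $\ell_1$ minimization recovers a sparse vector from randomly drawn blocks, in a number governed by the support of the vector and by the drawing distribution. Their proof combines an inexact duality lemma with five probabilistic estimates, which rest on the scalar, vector and matrix Bernstein inequalities. In this paper, we prove the same theorem, with the same constants, in about one page and from a single application of the scalar inequality. The idea is to start the golfing recursion from each basis vector of the support, and not only from the sign of the signal. No estimate of a Euclidean or spectral norm is then needed. As a separate extension, we remove one logarithmic factor from the number of blocks.
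\end{abstract}

\section{Introduction}

Compressed sensing \cite{CRT06,Don06} reconstructs a sparse vector $x\in\Cbb^n$ from linear measurements $Ax$ by solving
\begin{equation}\label{eq:BP}
\min_{z\in\Cbb^n,\ Az=Ax}\|z\|_1 .
\end{equation}
Boyer, Bigot and Weiss \cite{BBW19} gave a recovery guarantee that accounts for two features of applications such as Magnetic Resonance Imaging (MRI): the support $S$ of $x$ is structured, and the rows of $A$ come in blocks. Our purpose is to give an elementary proof of their result.

\subsection{A brief history of the proof technique}

The first guarantees for random Fourier samples \cite{CRT06} relied on a dual certificate analyzed by combinatorial moment estimates. Gross \cite{Gro11} introduced the golfing scheme, which builds an approximate certificate from independent batches of measurements, and Cand\`es and Plan \cite{CP11} brought it to sparse recovery. The resulting argument is now standard \cite[Chapter 12]{FR13}. It has two parts.
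\begin{enumerate}
\item[(a)] Golfing produces a vector in the row space of $A$ that is small outside $S$ and close to $\sgn(x)$ on $S$, in Euclidean norm.
\item[(b)] The error left on $S$ is absorbed by proving separately that $\|A_S^*A_S-P_S\|_{2\to2}$ and $\max_{i\notin S}\|A_S^*Ae_i\|_2$ are small. This also gives uniqueness.
\end{enumerate}
To obtain bounds that reflect the structure of $S$, the papers \cite{AHPR17,BBW19} control the golfing iterates in $\ell_\infty$ norm. In \cite{BBW19}, this control comes on top of the Euclidean ones. The proof thus needs five estimates, labeled (E1)--(E5) there, and three versions of Bernstein's inequality.

\subsection{Contributions}

We prove the main theorem of \cite{BBW19} (Theorem \ref{thm:main} below) without part (b) and without the Euclidean half of part (a).

Informally, the argument is the following. Let $s=|S|$, and fix $w$ supported on $S$ with $\|w\|_\infty\le1$. Then $L$ golfing steps in $\ell_\infty$ norm give, with high probability,
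\begin{equation}\label{eq:informal}
|h^*w|\le \tfrac35\|h_{S^c}\|_1+\ee^{-L}\|h_S\|_1\qquad\text{for all } h\in\ker A .
\end{equation}
Recovery concerns $w=\sgn(x)$, and the role of part (b) is to bound $h_S$ in terms of $h_{S^c}$. But \eqref{eq:informal} already does so: it suffices to take $w=e_i$, to sum over $i\in S$, and to choose $\ee^{-L}\le 1/(3s)$. The only cost is a union bound over $s+1$ starting vectors. This has the following consequences.
\begin{itemize}
\item The scalar Bernstein inequality is the only result quoted in the proof. The vector and matrix inequalities, the estimates (E1), (E2), (E5) and the inexact duality lemma all disappear.
\item The statement is not weakened. We keep the numerical constants and complex signals, and the assumption $s\ge16$ is dropped.
\item The same recovery criterion gives a bound without the factor $\ln(s)$ (Theorem \ref{thm:onelog}). This extension uses further classical tools, and the proof of Theorem \ref{thm:main} does not depend on it.
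\end{itemize}

\subsection{Related notions in the literature}

Apart from \cite{BBW19}, the closest work is that of Chun and Adcock \cite{CA17}. They treat general isotropic blocks, allow for noise (which we do not consider), and improve the logarithmic factor to $\ln(n/\varepsilon)+\ln(s)\ln(s/\varepsilon)$. Their proof has both parts (a) and (b), see \cite[Lemma 6.1]{CA17}. Adcock, Boyer and Brugiapaglia \cite{ABB21} obtain a bound with a simpler coherence parameter, but for signals with random signs. The recent analyses of matrix completion in \cite{Har26,YCT26} also prove a separate spectral estimate analogous to (b).

Several of our ingredients are borrowed. The recursion over independent batches is that of Gross \cite{Gro11}, and its use in $\ell_\infty$ norm follows \cite{AHPR17,BBW19}. Lemma \ref{lem:batch}, which we prove in full, merges (E3) and (E4) of \cite{BBW19}. Our recovery criterion ends with the usual null space argument \cite[Chapter 4]{FR13}. Certificates attached to a single point of the support are used in super-resolution to bound reconstruction errors, see e.g.\ \cite{ADG15}. What we have not seen elsewhere is the use of golfing from the basis vectors as a replacement for part (b). Finally, the averaging device behind Theorem \ref{thm:onelog} is due to Yan et al.\ \cite{YCT26}, as detailed in Section \ref{sec:ext}.

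\subsection{Organization of the paper}

Section \ref{sec:prelim} describes the sampling model, Section \ref{sec:main} states the theorem, and Section \ref{sec:ext} presents the extension. The complete proof of the theorem occupies Appendices \ref{app:main} and \ref{app:bernstein}. Appendix \ref{app:ext} concerns the extension only.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We fix a set $S\subset\{1,\dots,n\}$ of cardinality $s\ge1$, with complement $S^c$. We write $(e_i)_{1\le i\le n}$ for the canonical basis of $\Cbb^n$ and $\ee=\exp(1)$. The coordinate projection onto $S$ is $P_S$, and we set $v_S=P_Sv$ for a vector and $A_S=AP_S$ for a matrix. The norm of a matrix from $\ell_p$ to $\ell_q$ is $\|\cdot\|_{p\to q}$. The vector $\sgn(x)$ has entries $x_i/|x_i|$ where $x_i\neq0$, and $0$ elsewhere.

\subsection{Sampling strategy}

The model is that of \cite{BBW19}. The rows of a unitary matrix $A_0\in\Cbb^{n\times n}$ are split into blocks $B_1,\dots,B_M$, so that $\sum_kB_k^*B_k=\Id$. Indices $K_1,\dots,K_m$ are drawn independently from a distribution $\pi$ on $\{1,\dots,M\}$ with positive weights, and the corresponding blocks are stacked into
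\begin{equation}\label{eq:A}
A=\frac1{\sqrt m}\left(\frac{B_{K_j}}{\sqrt{\pi_{K_j}}}\right)_{1\le j\le m}.
\end{equation}
We work with the i.i.d.\ matrices
\[
Y_j=\left(\Id-\frac{B_{K_j}^*B_{K_j}}{\pi_{K_j}}\right)P_S,\qquad 1\le j\le m .
\]
They satisfy $\Ebb Y_j=0$. Moreover, $Ah=0$ implies $B_{K_j}h=0$, whence
\begin{equation}\label{eq:kernel}
h^*Y_j=h_S^*\qquad\text{for all } h\in\ker A\text{ and } 1\le j\le m .
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Fundamental quantities}

\begin{definition}[\cite{BBW19}]
Set $\Gamma=\Gamma(S,\pi)=\max(\Theta,\Upsilon)$, where
\[
\Theta=\max_{1\le k\le M}\frac{\|B_k^*B_kP_S\|_{\infty\to\infty}}{\pi_k},
\qquad
\Upsilon=\max_{1\le i\le n}\ \sup_{u\in\Cbb^n,\ \|u\|_\infty\le1}\ \sum_{k=1}^M\frac{|e_i^*B_k^*B_kP_Su|^2}{\pi_k}.
\]
\end{definition}

In other words, for fixed $i$ and $u$, the random variable $Z=e_i^*B_{K_j}^*B_{K_j}P_Su/\pi_{K_j}$ satisfies $|Z|\le\Theta\|u\|_\infty$ and $\Ebb|Z|^2\le\Upsilon\|u\|_\infty^2$. Since $e_i^*Y_ju=\Ebb Z-Z$, we get
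\begin{equation}\label{eq:moments}
|e_i^*Y_ju|\le2\Gamma\|u\|_\infty
\qquad\text{and}\qquad
\Ebb|e_i^*Y_ju|^2\le\Gamma\|u\|_\infty^2 .
\end{equation}
For $u=e_i$ with $i\in S$ we have $\Ebb Z=1$, so $\Gamma\ge1$ always holds.

\subsection{Exact recovery guarantees}

The following is \cite[Theorem 3.3]{BBW19}, where it is stated for $s\ge16$.

\begin{theorem}\label{thm:main}
Let $x\in\Cbb^n$ vanish outside $S$, let $\varepsilon\in(0,1)$, and draw $A$ according to \eqref{eq:A} with
\begin{equation}\label{eq:m}
m\ge73\,\Gamma(S,\pi)\,\ln(64s)\left(\ln\left(\frac{9n}{\varepsilon}\right)+\ln\ln(64s)\right).
\end{equation}
With probability greater than $1-\varepsilon$, Problem \eqref{eq:BP} has $x$ as its only solution.
\end{theorem}

The proof is in Appendix \ref{app:main}. Let us indicate why scalar estimates can be enough. Bounding the entries of $A_S^*A_S-P_S$ one by one proves that $A$ is injective on $S$ only if they are of size about $1/s$. For Fourier sampling, this takes of the order of $s^2$ measurements, which is the usual reason for turning to matrix concentration. We look instead at a \emph{product} of independent averages of the $Y_j$. Its entries decrease geometrically with the number of factors, so they reach size $1/(3s)$ after $\lceil\ln(3s)\rceil$ batches. The golfing scheme uses a number of batches of this order anyway.

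\begin{remark}
The proofs only use that the $Y_j$ are i.i.d., centered, and satisfy \eqref{eq:kernel} and \eqref{eq:moments} with $\Gamma\ge1$. They therefore cover the variants considered in \cite{BBW19}: overlapping blocks, general isotropic blocks, and weights $\pi_k=0$ on blocks with $B_kP_S=0$ (with the convention $0/0=0$).
\end{remark}

\section{Extensions}\label{sec:ext}

\subsection{Removing a logarithmic factor}

A bound without the factor $\ln(64s)$ is announced in \cite[Remark 3.5]{BBW19}, but is not proved there. It can be derived from the recovery criterion that we use for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:onelog}
There is a universal constant $C$ such that Theorem \ref{thm:main} remains true when \eqref{eq:m} is replaced by
\[
m\ge C\,\Gamma(S,\pi)\ln\left(\frac{9n}{\varepsilon}\right).
\]
\end{theorem}

The proof is in Appendix \ref{app:ext}. Like Yan et al.\ \cite{YCT26} in matrix completion, we average products of the $Y_j$ over all tuples of distinct indices, represent this average through disjoint batches, and use a moment of order inversely proportional to the length of the product. The last choice goes back to \cite{CRT06,CT10}. What we add is a moment estimate for one batch that depends on $\Gamma$ alone (Lemma \ref{lem:moment}).

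\subsection{Consequences for the applications}

The corollaries of \cite[Section 4]{BBW19}, including those on MRI sampling along lines, are obtained by bounding $\Gamma(S,\pi)$. By Theorem \ref{thm:onelog}, they all hold without the factor $\ln(s)$. The remaining logarithm is necessary in general. Indeed, take $A_0=\Id$, blocks made of one row, $\pi$ uniform and $x$ without zero entries. Then $\Gamma=n$, and recovery requires every row to be drawn, which takes about $n\ln(n)$ draws.

\appendix

\section{Proof of the main result}\label{app:main}

Set
\[
L=\lceil\ln(3s)\rceil\qquad\text{and}\qquad\Wc=\{\sgn(x)\}\cup\{e_i:\ i\in S\}.
\]
We begin with a deterministic criterion.

\begin{lemma}\label{lem:criterion}
Let $R_0=\Id$, and let $R_1,\dots,R_L\in\Cbb^{n\times n}$ be such that, for $1\le\ell\le L$,
\begin{align}
h^*R_\ell&=h_S^*R_{\ell-1}&&\text{for all }h\in\ker A,\tag{C1}\label{C1}\\
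\|R_\ell w\|_\infty&\le\ee^{-\ell}&&\text{for all }w\in\Wc.\tag{C2}\label{C2}
\end{align}
Then $x$ is the only solution of \eqref{eq:BP}.
\end{lemma}

\begin{proof}
Let $h\in\ker A\setminus\{0\}$ and $\beta=\max_{w\in\Wc}|h^*w|$. Since $\Wc$ contains the basis vectors of $S$, we have $\|h_S\|_1\le s\beta$. Condition \eqref{C1} reads $h_S^*R_{\ell-1}-h_S^*R_\ell=h_{S^c}^*R_\ell$. Summing over $\ell$ gives, for $w\in\Wc$,
\[
h^*w=h_S^*w=\sum_{\ell=1}^Lh_{S^c}^*R_\ell w+h_S^*R_Lw .
\]
By \eqref{C2}, it follows that
\[
\beta\le\frac{\|h_{S^c}\|_1}{\ee-1}+\ee^{-L}\|h_S\|_1\le\frac35\|h_{S^c}\|_1+\frac\beta3,
\qquad\text{hence}\qquad\beta\le\frac9{10}\|h_{S^c}\|_1 .
\]
In particular $h_{S^c}\ne0$, since otherwise $\beta=0$ and $h=0$. Therefore
\[
\|x+h\|_1\ge|(x+h_S)^*\sgn(x)|+\|h_{S^c}\|_1\ge\|x\|_1-\beta+\|h_{S^c}\|_1>\|x\|_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
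Let $\lambda=\ln(9n/\varepsilon)+\ln\ln(64s)$ and $b=\lfloor m/L\rfloor$. Since $L\le\ln(64s)$ and $\Gamma\lambda\ge1$, condition \eqref{eq:m} gives $b\ge73\Gamma\lambda-1\ge72\Gamma\lambda$. For $1\le\ell\le L$, define
\begin{equation}\label{eq:D}
D_\ell=\frac1b\sum_{j=(\ell-1)b+1}^{\ell b}Y_j
\end{equation}
and $R_\ell=D_\ell R_{\ell-1}$, with $R_0=\Id$. Then \eqref{C1} holds by \eqref{eq:kernel}.

For $w\in\Wc$, the vector $R_{\ell-1}w$ is independent of $D_\ell$. Conditioning on it and applying Lemma \ref{lem:batch} below, we obtain
\[
\Pbb\left(\|R_\ell w\|_\infty>\ee^{-1}\|R_{\ell-1}w\|_\infty\right)\le4n\,\ee^{-2\lambda}.
\]
If none of these events occurs, then \eqref{C2} holds, because $\|w\|_\infty\le1$. There are at most $(s+1)L\le2n\ln(64s)$ pairs $(w,\ell)$. Hence \eqref{C2} fails with probability at most
\[
2n\ln(64s)\cdot4n\left(\frac{\varepsilon}{9n\ln(64s)}\right)^2<\varepsilon,
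\]
and Lemma \ref{lem:criterion} gives the result.
\end{proof}

\section{Bernstein's inequality and an auxiliary estimate}\label{app:bernstein}

\begin{theorem}[Scalar Bernstein inequality, see {\cite[Chapter 7]{FR13}}]\label{thm:bernstein}
If $\xi_1,\dots,\xi_b$ are independent, real and centered, with $|\xi_j|\le c$ and $\Ebb\xi_j^2\le v$, then for $t>0$,
\[
\Pbb\Bigg(\bigg|\frac1b\sum_{j=1}^b\xi_j\bigg|\ge t\Bigg)\le2\exp\left(-\frac{bt^2}{2v+2ct/3}\right).
\]
\end{theorem}

\begin{lemma}\label{lem:batch}
Let $D$ be the average of $b$ of the matrices $Y_j$. For every fixed $u\in\Cbb^n$,
\[
\Pbb\left(\|Du\|_\infty>\ee^{-1}\|u\|_\infty\right)\le4n\exp\left(-\frac b{36\Gamma}\right).
\]
\end{lemma}

\begin{proof}
We may assume $\|u\|_\infty=1$. If $\|Du\|_\infty>\ee^{-1}$, then one of the $2n$ real and imaginary parts of the entries of $Du$ exceeds $t=1/(\ee\sqrt2)$ in absolute value. By \eqref{eq:moments}, Theorem \ref{thm:bernstein} applies to each of them with $c=2\Gamma$ and $v=\Gamma$. It remains to note that $(2+4t/3)/t^2=4\ee^2+4\sqrt2\,\ee/3<36$.
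\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Proof of the result in Extensions}\label{app:ext}

\subsection{A moment estimate}

We use three classical results. All spaces are complex, and $2\le p<\infty$.
\begin{itemize}
\item \emph{Little Grothendieck theorem} \cite[Section 5]{Pis12}. Let $T$ be a linear map from $\Cbb^n$ to a Hilbert space, with $\|Tu\|^2\le a\|u\|_\infty^2$ for all $u$. Then there is a probability distribution $\mu$ on $\{1,\dots,n\}$ such that $\|Tu\|^2\le2a\sum_k\mu_k|u_k|^2$ for all $u$.
\item \emph{Riesz--Thorin theorem} \cite[Theorem 1.1.1]{BL76}. A linear map with norm at most $a_2$ from $L^2(\mu)$ to $L^2(\Pbb)$, and at most $a_\infty$ from $L^\infty(\mu)$ to $L^\infty(\Pbb)$, has norm at most $a_2^{2/p}a_\infty^{1-2/p}$ from $L^p(\mu)$ to $L^p(\Pbb)$.
\item \emph{Rosenthal's inequality} \cite[Theorem 4.1]{Pin94}. There is a universal $C_0\ge1$ such that, for i.i.d.\ centered random variables $\xi_1,\dots,\xi_b$,
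\[
\|\xi_1+\dots+\xi_b\|_{L^p}\le C_0\left(\sqrt{pb}\,\|\xi_1\|_{L^2}+p\,b^{1/p}\|\xi_1\|_{L^p}\right).
\]
\end{itemize}

\begin{lemma}\label{lem:moment}
Let $p\ge2$ and $C_1=18\,\ee^4C_0^2$. Let $D$ be the average of $b\ge C_1p\Gamma$ of the matrices $Y_j$. For every random vector $u\in\Cbb^n$ independent of $D$,
\[
\max_{1\le i\le n}\Ebb|e_i^*Du|^p\le\ee^{-2p}\max_{1\le k\le n}\Ebb|u_k|^p .
\]
\end{lemma}

\begin{proof}
Fix $i$, and consider the map $T$ that sends a deterministic $u\in\Cbb^n$ to the random variable $e_i^*Y_1u$. By \eqref{eq:moments} and the little Grothendieck theorem, there is a distribution $\mu$ such that $T$ has norm at most $\sqrt{2\Gamma}$ from $L^2(\mu)$ to $L^2(\Pbb)$. In particular $Te_k=0$ when $\mu_k=0$. Thus \eqref{eq:moments} also shows that $T$ has norm at most $2\Gamma$ from $L^\infty(\mu)$ to $L^\infty(\Pbb)$. By the Riesz--Thorin theorem,
\[
\|Tu\|_{L^p}\le(2\Gamma)^{1-1/p}\|u\|_{L^p(\mu)} .
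\]
Let $\delta=2p\Gamma/b\le(3\ee^2C_0)^{-2}$. Rosenthal's inequality and $\|u\|_{L^2(\mu)}\le\|u\|_{L^p(\mu)}$ give
\[
\|e_i^*Du\|_{L^p}\le C_0\left(\sqrt\delta+p^{1/p}\delta^{1-1/p}\right)\|u\|_{L^p(\mu)}\le3C_0\sqrt\delta\,\|u\|_{L^p(\mu)} .
\]
Hence $\Ebb|e_i^*Du|^p\le\ee^{-2p}\sum_k\mu_k|u_k|^p$ for every deterministic $u$. Since $\mu$ does not depend on $u$, the lemma follows by integrating with respect to the law of $u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:onelog}}

Keep $L$ and $\Wc$ as in Appendix \ref{app:main}. Take $C=6C_1$ and $q=3\ln(9n/\varepsilon)$, so that $m\ge2C_1\Gamma q$ and $L\le\ln(9n)\le q/3\le m$. Set $R_0=\Id$ and, for $1\le\ell\le L$,
\[
R_\ell=\frac{(m-\ell)!}{m!}\sum_{j_1,\dots,j_\ell\ \text{distinct}}Y_{j_\ell}\cdots Y_{j_1}.
\]
Applying \eqref{eq:kernel} to the leftmost factor and summing over the $m-\ell+1$ values of $j_\ell$ proves \eqref{C1}.

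To check \eqref{C2}, fix $\ell$, an index $i$ and $w\in\Wc$. Let $p=q/\ell\ge2$ and $b=\lfloor m/\ell\rfloor\ge m/(2\ell)\ge C_1p\Gamma$. Define $D_1,\dots,D_\ell$ by \eqref{eq:D} with this value of $b$. Using Lemma \ref{lem:moment} $\ell$ times, we obtain
\[
\Ebb|e_i^*D_\ell\cdots D_1w|^p\le\ee^{-2p\ell}=\ee^{-2q}.
\]
The matrix $D_\ell\cdots D_1$ is an average of products $Y_{j_\ell}\cdots Y_{j_1}$ with distinct indices. Its average over the $m!$ reorderings of $Y_1,\dots,Y_m$ is therefore $R_\ell$. Reordering does not change its law, so by convexity $\Ebb|e_i^*R_\ell w|^p\le\ee^{-2q}$. Markov's inequality yields
\[
\Pbb\left(|e_i^*R_\ell w|>\ee^{-\ell}\right)\le\ee^{p\ell-2q}=\left(\frac{\varepsilon}{9n}\right)^3 .
\]
There are at most $n(s+1)L\le18n^3$ triples $(i,w,\ell)$. Hence \eqref{C2} holds with probability greater than $1-\varepsilon$, and Lemma \ref{lem:criterion} concludes the proof.\qed

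\end{document}
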